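\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,times}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\nn}{\|\cdot\|^2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Polarization in Complex Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46G25 (Primary), 46C15, 46B20, 41A17, 47A07 (Secondary)}

\keywords{symmetric multilinear forms, polarization constants,
Bernstein's inequality, parallelogram law, Banach--Mazur distance,
factorization through Hilbert space}

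\begin{abstract}
A classical theorem of Banach says that a symmetric multilinear form
on a Hilbert space has the same norm as its restriction to the
diagonal. This property characterizes real Hilbert spaces, but not
complex ones. We characterize the complex Banach spaces which have it,
solving a problem posed by Chatzakou and Sarantopoulos. The criterion
is a parallelogram inequality in the dual space, with the signs $\pm1$
replaced by a unimodular random variable of mean zero. Every such space
is within Banach--Mazur distance $\sqrt2$ of a Hilbert space, and this
bound is sharp. The criterion recovers the known examples and supplies
many others.
\end{abstract}

\maketitle

\section{Introduction}

The comparison between the norm of a symmetric multilinear form and
that of its homogeneous polynomial has been studied in many spaces
since Banach \cite{Banach} proved that on a Hilbert space the two are
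equal. An equivalent statement is Bernstein's inequality
$\|DP\|\le m\|P\|$ for homogeneous polynomials $P$ of every degree $m$.
Other proofs, and accounts of the history, are in
\cite{BochnakSiciak,Harris,Dineen,CS}.

This paper is about the converse. For real scalars it was conjectured
by Lomonosov (see \cite{CS}) and proved by Ben\'{\i}tez and
Sarantopoulos \cite{BS}: if the conclusion of Banach's theorem holds
for bilinear forms on a real Banach space, then that space is a Hilbert
space. For complex scalars this is false. Banach's theorem holds on
complex $\ell_\infty^2$, and more generally on $H\oplus_\infty\C$ for
any Hilbert space $H$ (see \cite{Harris},
\cite[Proposition~3]{Sar87} and \cite{CS}). On the other hand Tonge
\cite{Tonge}, answering a question from Harris's commentary on
Problem~73 of the Scottish Book, showed that it fails on
$\ell_\infty^3$. Chatzakou and Sarantopoulos \cite[Problem~17]{CS} ask
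for a characterization of the complex Banach spaces on which it holds.

The closest earlier result known to us is due to Dimant, Galicer and
Rodr\'{\i}guez \cite[Section~3]{DGR}. They call the bilinear case the
symmetric operator norm property, and prove that a complex space with
this property has type $p$ for all $p<2$ and cotype $q$ for all $q>2$.
This does not decide whether the space is isomorphic to a Hilbert
space, and it places no restriction on finite dimensional spaces.

We give a necessary and sufficient condition which involves only the
norms of linear combinations of two functionals. It follows that the
bilinear case implies the case of every degree, and that the property
is determined by the two dimensional quotients of the space. We then
show that the real theorem survives in an isomorphic form, with the
sharp constant $\sqrt2$, and that a space which has the property
together with its dual is a Hilbert space.

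The proofs rest on a study of the set where the unit ball touches a
circumscribed ellipsoid. Three of the devices involved are borrowed.
Extracting information from an extremal ellipsoid by a separation
argument goes back to John \cite{John}. Bounding the rank of an extreme
positive matrix by counting dimensions is familiar from the work of
Barvinok \cite{Barvinok} and Pataki \cite{Pataki}. The bilinear form
used in Subsection~\ref{subsec:necessity} is a perturbation of the
standard one which attains its norm at a given pair of unit vectors in
Hilbert space; see \cite{BS,CR}.

The paper is arranged as follows. The remainder of this section gives
the definitions and states the three main theorems. Section~2 shows
that contact sets have a property which we call roundness. In
Section~3 a cone of positive matrices is attached to each round set,
and we prove that two of these cones can meet only if the sets do.
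Section~4 classifies the round sets which lie in a quadric and span the
space. This classification is the source of the constant $\sqrt2$. The
main theorems are proved in Sections~5--7, and Section~8 contains
examples.

\subsection{Forms and polynomials}

From now on vector spaces are complex unless we say otherwise, and forms
and polynomials are continuous. Let $X\ne\{0\}$ be a Banach space with
closed unit ball $B_X$. A symmetric $m$-linear form $L$ on $X$
determines the $m$-homogeneous polynomial $\hat L(x)=L(x,\dots,x)$, and
\begin{equation*}
  \|L\|=\sup_{x_1,\dots,x_m\in B_X}|L(x_1,\dots,x_m)|,\qquad
  \|\hat L\|=\sup_{x\in B_X}|\hat L(x)|.
\end{equation*}
We say that $X$ has the \textit{Banach property} if $\|L\|=\|\hat L\|$
for all $m$ and all such $L$.

A Hermitian form $h(x,y)$ is linear in $x$, and we abbreviate $h(x,x)$
to $h(x)$. It is \textit{positive} if $h(x)\ge0$ for all $x$, and
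\textit{definite} if $h(x)>0$ for all $x\neq0$. Inequalities such as
$h\le\nn$ are meant pointwise.

If $Z$ is a finite dimensional subspace of $X^*$, we write $X_Z$ for
the quotient of $X$ by the common kernel of the functionals in $Z$. Its
dual is isometrically $Z$, and every finite dimensional quotient of $X$
arises in this way.

\subsection{Centered measures}

A \textit{centered measure} is a finitely supported probability measure
$\mu$ on the unit circle $\T$ with $\int\zeta\,d\mu(\zeta)=0$. For any
such measure and any Hermitian form $h$,
\begin{equation}\label{eq:par}
  \int h(x+\zeta y)\,d\mu(\zeta)=h(x)+h(y).
\end{equation}
By a \textit{weight} on a normed space we mean a continuous real valued
function $\varphi$ satisfying
$\varphi(\lambda x)=|\lambda|^2\varphi(x)$ for $\lambda\in\C$.

\begin{definition}
A weight $\varphi$ is \textit{admissible} if for each pair of vectors
$x,y$ there is a centered measure $\mu$ such that
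\begin{equation*}
  \varphi(x)+\varphi(y)\le\int\varphi(x+\zeta y)\,d\mu(\zeta).
\end{equation*}
\end{definition}

It is essential that $\mu$ may depend on $x$ and $y$. Admissibility is
preserved under multiplication by a positive number, addition of a
Hermitian form, and composition with a bounded linear map.

\subsection{Round sets}

\begin{definition}
A nonempty closed subset $F$ of a finite dimensional space is
\textit{round} if $\C F=F$ and for each pair $x,y\in F$ there is a
centered measure $\mu$ such that $x+\zeta y\in F$ for every $\zeta$ in
the support of $\mu$.
\end{definition}

The name is explained in Subsection~\ref{subsec:planes}, where the
round subsets of $\C^2$ are described in terms of round disks on the
Riemann sphere.

\subsection{The main theorems}

\begin{theorem}[\textbf{Characterization}]\label{thm:main}
For a complex Banach space $X$ the following are equivalent:
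\begin{itemize}
\item[(i)] $X$ has the Banach property;
\item[(ii)] $\|DP(x)\|\le m\|P\|$ for every $m$, every $m$-homogeneous
  polynomial $P$ and every $x\in B_X$;
\item[(iii)] for all $f,g\in X^*$ and $x,y\in B_X$,
  \begin{equation*}
    |f(x)g(y)+f(y)g(x)|\le2\sup_{z\in B_X}|f(z)g(z)|;
  \end{equation*}
\item[(iv)] for all $f,g\in X^*$ there is a centered measure $\mu$ such
  that
  \begin{equation}\label{eq:main}
    \|f\|^2+\|g\|^2\le\int\|f+\zeta g\|^2\,d\mu(\zeta);
  \end{equation}
\item[(v)] for every $2$-homogeneous polynomial $P$ with $\|P\|\le1$
  there is a Hermitian form $h$ with $|P|\le h\le\nn$; and
\item[(vi)] if $h_1,h_2$ are positive Hermitian forms with
  $\min(h_1,h_2)\le\nn$, then
  $\lambda h_1+(1-\lambda)h_2\le\nn$ for some $\lambda\in[0,1]$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Distance to Hilbert space}]\label{thm:distance}
If $X$ satisfies the conditions of Theorem~\ref{thm:main}, then there
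is an inner product $h$ on $X$ such that
\begin{equation*}
  h(x)\le\|x\|^2\le2h(x),\qquad x\in X.
\end{equation*}
The constant $2$ cannot be decreased.
\end{theorem}

\begin{theorem}[\textbf{Factorization}]\label{thm:factor}
Suppose that $X$ and $Y$ satisfy the conditions of
Theorem~\ref{thm:main}, and let $B$ be a bilinear form on $X\times Y$
of norm at most one. Then there are positive Hermitian forms
$h\le\nn_X$ on $X$ and $k\le\nn_Y$ on $Y$ such that
\begin{equation*}
  |B(x,y)|^2\le h(x)k(y),\qquad x\in X,\ y\in Y.
\end{equation*}
In particular, if both $X$ and $X^*$ have the Banach property, then $X$
is a Hilbert space.
\end{theorem}

\begin{remark}
Item (iii) is the equality $\|L\|=\|\hat L\|$ for $\hat L=fg$. Hence
the symmetric operator norm property of \cite{DGR}, which lies between
(i) and (iii), is a further equivalent condition. We make no claim
about spaces for which $\|L\|=\|\hat L\|$ is assumed only in a single
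degree $m\ge3$.
\end{remark}

By Carath\'eodory's theorem, measures with at most three atoms suffice
in (iv). Over the reals the only available measure would be the uniform
one on $\{1,-1\}$, and (iv) would reduce to the parallelogram law, in
agreement with \cite{BS}. Averages of $\|x+\zeta y\|^2$ over the whole
circle have recently been used to characterize complex Hilbert spaces
\cite{LZL}. Item (vi) is a version of the S-lemma \cite{PT} in which
one of the quadratic forms is replaced by the square of a norm, and
Theorem~\ref{thm:factor} is an isometric relative of Kwapie\'n's
theorem \cite{Kwapien}.

Theorems~\ref{thm:distance} and~\ref{thm:factor} will be proved first,
with (iv) as the hypothesis.

\section{First properties of admissible weights and round sets}

\subsection{Two kinds of admissible weight}

\begin{lemma}\label{lem:weights}
The following weights are admissible:
\begin{itemize}
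\item[(a)] $|P|$, where $P$ is a $2$-homogeneous polynomial;
\item[(b)] $\Phi(h_1,h_2)$, where $h_1,h_2$ are positive Hermitian
  forms and $\Phi:[0,\infty)^2\to\R$ is continuous, concave and
  positively homogeneous of degree one.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\mu$ will give equal mass to two points $\pm\zeta$. For
(a), we have
\begin{equation*}
  P(x+\zeta y)+P(x-\zeta y)=2P(x)+2\zeta^2P(y),
\end{equation*}
and $\zeta$ can be chosen so that the right side has modulus
$2|P(x)|+2|P(y)|$.

For (b), write $\mathbf h=(h_1,h_2)$ and
$a=\mathbf h(x)+\mathbf h(y)$. Then
$\mathbf h(x\pm\zeta y)=a\pm b(\zeta)$ for $\zeta\in\T$, where
$b:\C\to\R^2$ is real linear. The real linear function
$\det(a,b(\zeta))$ vanishes at some $\zeta\in\T$. Since both of
$a\pm b(\zeta)$ lie in $[0,\infty)^2$, it follows that
$b(\zeta)=\tau a$ with $|\tau|\le1$. The average of the two numbers
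$\Phi((1\pm\tau)a)$ is $\Phi(a)$, and by concavity and homogeneity
$\Phi(a)\ge\Phi(\mathbf h(x))+\Phi(\mathbf h(y))$.
\end{proof}

\subsection{Contact sets}

For the rest of this section, and in Sections~3 and~4, all spaces are
finite dimensional.

\begin{lemma}\label{lem:contact}
If $\varphi$ is admissible and $h\ge\varphi$ is Hermitian, then the set
$\{\varphi=h\}$ is round. If $F$ is round, then so is its intersection
with any subspace, and so is $F\cap\{q=0\}$ for any Hermitian form $q$
which is nonnegative on $F$.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ and $h$ agree at $x$ and $y$, and take $\mu$
from the definition of admissibility. By \eqref{eq:par},
$\int(h-\varphi)(x+\zeta y)\,d\mu\le0$. The integrand is nonnegative,
so it vanishes on the support of $\mu$.

The statement about subspaces is clear. For the last statement, let
$x,y\in F\cap\{q=0\}$ and take $\mu$ from the roundness of $F$. Then
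$q(x+\zeta y)$ is nonnegative on the support of $\mu$, and its integral
is zero by \eqref{eq:par}.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $u\ge0$ be a weight, and let $q$ be a Hermitian form such that
$q(x)>0$ whenever $x\ne0$ and $u(x)=0$. Then for all small
$\epsilon>0$, $u+\epsilon q$ is strictly positive away from the origin.
\end{lemma}

\begin{proof}
It is enough to consider points of a unit sphere. Where $q>0$ there is
nothing to prove, and on the compact set where $q\le0$ the function $u$
has a positive lower bound.
\end{proof}

\subsection{Duality}

A definite form $h$ on $X$ gives a conjugate linear bijection
$R:X\to X^*$, defined by $Rx=h(\cdot,x)$, and a dual definite form
$h^*$ on $X^*$ with $h^*(Rx)=h(x)$. Every definite form on $X^*$ is of
this kind. Moreover $h\le\nn$ on $X$ if and only if $h^*\ge\nn$ on
$X^*$.

\begin{lemma}\label{lem:dual}
Let $h\le\nn$ be definite. Then $R$ maps $\{x:h(x)=\|x\|^2\}$ onto
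$\{f:h^*(f)=\|f\|^2\}$. If $X$ satisfies condition {\rm(iv)} of
Theorem~\ref{thm:main}, then both sets are round.
\end{lemma}

\begin{proof}
Let $h(x)=1$, so that $\|x\|\ge1\ge\|Rx\|$. If $\|x\|=1$, then
$\|Rx\|\ge(Rx)(x)=1$. Conversely, if $\|Rx\|=1$, there is a $y\in B_X$
with $h(y,x)=1$. As $h(y)\le1$, equality holds in the Cauchy--Schwarz
inequality, so $y=x$ and $\|x\|=1$.

Condition (iv) says that $\nn$ is admissible on $X^*$. In this case the
second set is round by Lemma~\ref{lem:contact}. The first is then round
as well, because complex conjugation takes centered measures to
centered measures.
\end{proof}

\section{The cone $\cC(F)$}

Identify the underlying space with $\C^n$. For a nonempty closed set
$F$ with $\C F=F$, define the convex cone of positive matrices
\begin{equation*}
  \cC(F)=\Big\{\sum_{j=1}^N x_jx_j^*:\ N\ge1,\ x_j\in F\Big\}.
\end{equation*}
Its elements of trace one form the convex hull of a compact set, so
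$\cC(F)$ is closed. The range of $\sum x_jx_j^*$ is the span of the
$x_j$. Consequently an element of $\cC(F)$ with range $W$ belongs to
$\cC(F\cap W)$, and $xx^*\in\cC(F)$ only if $x\in F$.

Each Hermitian form $h$ determines a real linear functional
$S\mapsto h[S]$ on the Hermitian matrices by $h[xx^*]=h(x)$, and all
real linear functionals are obtained in this way.

\subsection{Faces are large}

For $S\in\cC(F)$, let $\mathcal T_F(S)$ be the set of Hermitian
matrices $\Delta$ such that $S+t\Delta\in\cC(F)$ for all real $t$ near
zero. By convexity this is a real vector space. Since
$S\pm t\Delta\ge0$, the range of each such $\Delta$ lies in that of
$S$.

\begin{lemma}\label{lem:large}
If $F$ is round and $S\in\cC(F)$ has rank $r$, then
$\dim\mathcal T_F(S)\ge r(r+1)/2$.
\end{lemma}

\begin{proof}
Whenever $S=\sum x_jx_j^*$ with $x_j\in F$, each $x_jx_j^*$ belongs to
$\mathcal T_F(S)$. Fix such a representation, numbered so that
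$x_1,\dots,x_r$ is a basis for the range of $S$. For $i<j\le r$,
roundness gives a centered measure $\mu$ for which
\begin{equation*}
  x_ix_i^*+x_jx_j^*=\int(x_i+\zeta x_j)(x_i+\zeta x_j)^*\,d\mu(\zeta)
\end{equation*}
and all the vectors on the right lie in $F$. Substituting this into the
representation of $S$, we find $\zeta_{ij}\in\T$ such that
$(x_i+\zeta_{ij}x_j)(x_i+\zeta_{ij}x_j)^*\in\mathcal T_F(S)$. Hence
$\mathcal T_F(S)$ contains the matrices $x_ix_i^*$ for $i\le r$ and
$\bar\zeta_{ij}x_ix_j^*+\zeta_{ij}x_jx_i^*$ for $i<j\le r$. These are
linearly independent.
\end{proof}

\begin{proposition}\label{prop:meet}
If $F$ and $G$ are round and $\cC(F)\cap\cC(G)\ne\{0\}$, then
$F\cap G\ne\{0\}$.
\end{proposition}

\begin{proof}
The matrices of trace one in $\cC(F)\cap\cC(G)$ form a nonempty compact
convex set. Let $S$ be an extreme point of this set, and let $r$ be its
rank. The Hermitian matrices with range in that of $S$ form a real
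space of dimension $r^2$. By Lemma~\ref{lem:large},
\begin{equation*}
  \dim\big(\mathcal T_F(S)\cap\mathcal T_G(S)\big)\ge r(r+1)-r^2=r.
\end{equation*}
If $r\ge2$, this intersection contains a nonzero matrix of trace zero,
and $S$ is not extreme. Thus $S=xx^*$, and $x\in F\cap G$.
\end{proof}

\subsection{Separating two cones}

\begin{lemma}\label{lem:separate}
Let $\varphi\le h\le\psi$, where $\varphi,\psi$ are weights and $h$ is
a definite Hermitian form. Put $F=\{h=\psi\}$ and $G=\{\varphi=h\}$. If
$\cC(F)\cap\cC(G)=\{0\}$, then there is a Hermitian form $h'$ with
$\varphi<h'<\psi$ away from the origin.
\end{lemma}

\begin{proof}
We first find a Hermitian form $q$ which is strictly negative on
$F\setminus\{0\}$ and strictly positive on $G\setminus\{0\}$. If
$F=\{0\}$ take $q=h$, and if $G=\{0\}$ take $q=-h$. Otherwise the
hyperplane $h[S]=1$ cuts the two cones in disjoint nonempty compact
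convex sets. Separate these strictly by a linear functional, and
subtract a suitable multiple of $h$ to obtain $q$. By two applications
of Lemma~\ref{lem:perturb}, $h'=h+\epsilon q$ works for small
$\epsilon>0$.
\end{proof}

\section{Round sets in a quadric}

\subsection{There are only two kinds}

\begin{lemma}\label{lem:circle}
Let $q$ be a Hermitian form which vanishes on the round set $F$. If
$x,y\in F$ and $q(x,y)\neq0$, then every $z$ in the span of $x$ and $y$
with $q(z)=0$ belongs to $F$.
\end{lemma}

\begin{proof}
Multiples of $x$ and of $y$ belong to $F$, so after rescaling $x$ and
$y$ we may assume that $z=x+y$. Then $q(x,y)$ is purely imaginary and
nonzero. Hence $q(x+\zeta y)=2\re(\bar\zeta q(x,y))$ vanishes on $\T$
only at $\zeta=\pm1$. The measure given by roundness is therefore
supported in $\{1,-1\}$, and being centered it charges both points.
\end{proof}

\begin{proposition}\label{prop:structure}
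Let $F$ be a round set which spans $V$, and let $q$ be a nonzero
Hermitian form on $V$ which vanishes on $F$. Then either $F=\{q=0\}$,
or $F=\T E$ for some real linear subspace $E$ of $V$.
\end{proposition}

\begin{proof}
Since $F$ spans $V$ and $q\neq0$, there is a $p\in F$ for which the
functional $\ell=q(\cdot,p)$ is nonzero. Note that $\ell(p)=0$. Put
\begin{equation*}
  M=\{w\in V:\ell(w)=i\},\qquad A=F\cap M,\qquad A'=A+\C p\subset M.
\end{equation*}
The set $A$ is nonempty because $F\not\subset\ker\ell$. If
$z\in F\cap\ker\ell$ and $y\in A$, then roundness applied to $z$ and
$\epsilon y$ gives points $z+\epsilon\zeta y$ of $F\setminus\ker\ell$
arbitrarily close to $z$. Thus $\C A$ is dense in $F$, and in
particular $A$ spans $V$.

For $w\in M$ we have $q(p,w)=-i$, and so
\begin{equation}\label{eq:vertical}
  q(w+\lambda p)=q(w)+2\im\lambda,\qquad\lambda\in\C.
\end{equation}
With Lemma~\ref{lem:circle} this gives $A+\R p=A$. It then follows from
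\eqref{eq:vertical} that
\begin{equation}\label{eq:Aprime}
  A'=\{w\in M: w-\tfrac i2q(w)p\in A\}.
\end{equation}
In particular $A'$ is closed.

Now take $y,y'\in A$, and for real $t$ put $y_t=y+tp\in A$. Then
\begin{equation*}
  q(y_t,y')=q(y,y')-it,\qquad q(y-y')=-2\re q(y,y').
\end{equation*}
We make two observations.
\begin{itemize}
\item[(a)] \textit{If $q(y-y')=0$, the real affine line through $y$ and
  $y'$ lies in $A$.} Indeed, $q(y_t,y')$ is purely imaginary, so $q$
  vanishes on the real span of $y_t$ and $y'$. For all but one value of
  $t$, Lemma~\ref{lem:circle} shows that this span lies in $F$. Let
  $t\to0$.
\item[(b)] \textit{If $q(y-y')\ne0$, the complex affine line through
  $y$ and $y'$ lies in $A'$.} Here $q(y_t,y')\ne0$ for all $t$. For
  $\lambda\in\C$, the point $z_t=\lambda y_t+(1-\lambda)y'$ of $M$
  equals $z_0+\lambda tp$, so $q(z_t)=q(z_0)+2t\im\lambda$ by
  \eqref{eq:vertical}. If $\lambda$ is not real, this vanishes for some
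  $t$. Then $z_t\in A$ by Lemma~\ref{lem:circle}, and $z_0\in A'$. The
  case of real $\lambda$ follows since $A'$ is closed.
\end{itemize}
Together these show that $A'$ contains the real line through any two of
its points. So $A'=y_0+D$, where $y_0\in A$ and $D$ is a real linear
subspace of $\ker\ell$ containing $\C p$. The elements of $D$ are the
vectors $d=y-y'+\lambda p$ with $y,y'\in A$ and $\lambda\in\C$, and for
such a vector $q(d)=q(y-y')$.

Suppose first that $q$ vanishes on $D$. By (a), $A$ is a real affine
subspace. Its real linear span $E$ is the closure of $\R A$, and so
$\T E\subset F$. The set $\T E$ is closed and contains $\C A$. Hence
$F=\T E$.

Suppose next that $q$ does not vanish identically on $D$. The vectors
$d\in D$ with $q(d)\ne0$ form a nonempty open subset of $D$, so they
span $D$ over $\R$. By (b), $id\in D$ for each of them. Hence $D$ is a
complex subspace. Since $A$ spans $V$, we get $D=\ker\ell$ and $A'=M$.
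By \eqref{eq:Aprime}, $F$ then contains every zero of $q$ outside
$\ker\ell$. Finally, if $q(z)=\ell(z)=0$, choose $\zeta\in\T$ with
$\re q(\zeta y_0,z)=0$. The vectors $z+\epsilon\zeta y_0$ with
$\epsilon>0$ are zeros of $q$ outside $\ker\ell$, so $z\in F$ as well.
\end{proof}

\subsection{A Hermitian majorant}

\begin{lemma}\label{lem:majorant}
Let $F$, $V$ and $q$ be as in Proposition~\ref{prop:structure}. Suppose
that $V$ is normed, and that $h$ is a definite form with $h=\nn$ on
$F$. Then there is a Hermitian form $k$ such that $\nn\le k$ on $V$ and
$k\le2h$ on $F$.
\end{lemma}

\begin{proof}
Suppose that $F=\T E$. Then $V=E+iE$, though the sum need not be
direct. Define
\begin{equation*}
  k(w)=2\min\{h(u)+h(v):u,v\in E,\ w=u+iv\}.
\end{equation*}
This is the square of a quotient of a Euclidean norm on $E\oplus E$,
and hence is a real quadratic form on $V$. It satisfies $k(iw)=k(w)$,
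so it is Hermitian. Taking $v=0$ shows that $k\le2h$ on $E$, and
therefore on $F$. For $u,v\in E$,
\begin{equation*}
  \|u+iv\|^2\le2\|u\|^2+2\|v\|^2=2h(u)+2h(v),
\end{equation*}
which gives $\nn\le k$.

Suppose instead that $F=\{q=0\}$. The zero set of a nonzero
semidefinite form is a proper subspace, so $q$ takes both signs. Let
$\alpha>0$ and $-\beta<0$ be its maximum and minimum on $\{h=1\}$. The
forms $h_1=h+q/\beta$ and $h_2=h-q/\alpha$ are positive and agree with
$h$ on $F$. Choose $e$ with $h(e)=1$ and $q(e)=-\beta$, so that
$h_1(e)=0$. If $q(w)>0$, then the real quadratic $t\mapsto q(w+te)$ has
one positive and one negative root. At either root,
\begin{equation*}
  \|w+te\|^2=h_1(w+te)=h_1(w).
\end{equation*}
Since the norm is convex, $\|w\|^2\le h_1(w)$. In the same way
$\|w\|^2\le h_2(w)$ if $q(w)<0$, while $\|w\|^2=h_1(w)$ if $q(w)=0$.
Take $k=h_1+h_2$.
\end{proof}

\section{Proof of the distance theorem, Theorem~\ref{thm:distance}}

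In this section $X$ is assumed to satisfy condition (iv) of
Theorem~\ref{thm:main}. The same is then true of every quotient $X_Z$.

\subsection{Finite dimensional spaces}

By compactness there is a least $c\ge1$ for which some Hermitian form
$h$ satisfies
\begin{equation*}
  c^{-1}\nn\le h\le\nn.
\end{equation*}
We must show that $c\le2$, and may assume that $c>1$. Put
$F=\{h=\nn\}$ and $G=\{ch=\nn\}$. Then $F\cap G=\{0\}$, and $F$ is
round by Lemma~\ref{lem:dual}. Since $c$ is least,
Lemma~\ref{lem:separate} shows that there is a nonzero
$S_0\in\cC(F)\cap\cC(G)$.

Let $W$ be the range of $S_0$, and choose a nonzero $w\in G\cap W$. The
matrices
\begin{equation*}
  S_t=(1-t)S_0+t\,ww^*,\qquad0\le t\le1,
\end{equation*}
all lie in $\cC(G\cap W)$. We have $S_0\in\cC(F\cap W)$, whereas
$S_1\notin\cC(F\cap W)$ because $w\notin F$. Let $t<1$ be the largest
parameter for which $S_t\in\cC(F\cap W)$, and write $S=S_t$. The range
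of $S$ is still $W$.

Within the space of Hermitian matrices with range in $W$, the matrix
$S$ is a boundary point of the convex cone $\cC(F\cap W)$. A supporting
functional at $S$ is given by a nonzero Hermitian form $q$ on $W$ such
that $q\ge0$ on $F\cap W$ and $q[S]=0$. The set
\begin{equation*}
  F_0=\{x\in F\cap W:q(x)=0\}
\end{equation*}
is round by Lemma~\ref{lem:contact}. Also $S\in\cC(F_0)$, so $F_0$
spans $W$. Lemma~\ref{lem:majorant} now provides a Hermitian form $k$
with $\nn\le k$ on $W$ and $k\le2h$ on $F_0$. Write
$S=\sum w_jw_j^*=\sum x_ix_i^*$, with $w_j\in G\cap W$ and
$x_i\in F_0$. Then
\begin{equation*}
  c\,h[S]=\sum\|w_j\|^2\le\sum k(w_j)=\sum k(x_i)\le2\sum h(x_i)=2h[S].
\end{equation*}
As $h[S]>0$, we conclude that $c\le2$.

\subsection{The general case}

For a finite dimensional $Z\subset X^*$, let $\|x\|_Z$ be the norm of
the image of $x$ in $X_Z$. By the finite dimensional case there is a
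positive Hermitian form $h_Z$ on $X$ with $h_Z\le\nn_Z\le2h_Z$. Direct
the subspaces $Z$ by inclusion. For each $x$ we have $\|x\|_Z=\|x\|$ as
soon as $Z$ contains a norming functional for $x$. Since
$|h_Z(x,y)|\le\|x\|\|y\|$, Tychonoff's theorem gives a pointwise
convergent subnet of $(h_Z)$. Its limit is the required inner product.

\subsection{Sharpness}\label{subsec:sharp}

The square of the norm dual to that of $\ell_\infty^2$ is
$|f_1|^2+|f_2|^2+2|f_1f_2|$, so $\ell_\infty^2$ satisfies (iv) by
Lemma~\ref{lem:weights}(a). On the other hand, suppose that
$h\le\nn\le ch$ on $\ell_\infty^n$. The average of
$h(\pm e_1\pm\dots\pm e_n)$ over all choices of sign is at most $1$,
and it equals $\sum h(e_j)\ge n/c$. Hence $c\ge n$. Taking $n=2$
finishes the proof.\qed

\section{Factorization through Hilbert space}

\subsection{Finite rank approximation}\label{subsec:map}

We use a theorem of Grothendieck: a reflexive Banach space with the
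approximation property has the metric approximation property
\cite[Section~VIII.4]{DU}. If $X$ satisfies (iv), then it is isomorphic
to a Hilbert space by Section~5, and so this theorem applies. Thus
there is a net $(T_\alpha)$ of finite rank operators on $X$ with
$\|T_\alpha\|\le1$ and $T_\alpha x\to x$ for each $x$. Every $T_\alpha$
induces a contraction from $X/\ker T_\alpha$ into $X$, and this finite
dimensional quotient again satisfies (iv).

\subsection{A sandwich theorem}

\begin{theorem}\label{thm:sandwich}
Let $X$ satisfy condition {\rm(iv)} of Theorem~\ref{thm:main}. If
$\varphi$ is an admissible weight on $X$ with $0\le\varphi\le\nn$, then
there is a Hermitian form $h$ with $\varphi\le h\le\nn$.
\end{theorem}

\begin{proof}
Assume first that $X$ is finite dimensional and that $\varphi>0$ away
from the origin. Let $c>0$ be the least number for which some Hermitian
form $h$ satisfies $\varphi\le h\le c\nn$. This $h$ is definite. The
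set $G=\{\varphi=h\}$ is round by Lemma~\ref{lem:contact}, and
$F=\{h=c\nn\}$ is round by Lemma~\ref{lem:dual} applied to $h/c$. Since
$c$ is least, Lemma~\ref{lem:separate} gives
$\cC(F)\cap\cC(G)\neq\{0\}$. By Proposition~\ref{prop:meet} there is a
nonzero $x\in F\cap G$. Then
\begin{equation*}
  c\|x\|^2=h(x)=\varphi(x)\le\|x\|^2,
\end{equation*}
so $c\le1$.

If $X$ is finite dimensional and $\varphi$ is only nonnegative, fix a
definite form $h_0\le\nn$. Apply the first case to
$(1-\epsilon)\varphi+\epsilon h_0$ and take a limit point of the
resulting forms as $\epsilon\to0$.

In general, $\varphi\circ T_\alpha$ defines an admissible weight on
$X/\ker T_\alpha$ which is bounded by the square of the quotient norm.
So there is a Hermitian form $h_\alpha$ on $X$ with
$\varphi\circ T_\alpha\le h_\alpha\le\nn$. Let $h$ be the limit of a
pointwise convergent subnet of $(h_\alpha)$.
\end{proof}

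\subsection{Proof of Theorem~\ref{thm:factor}}

Put $\varphi(x)=\|B(x,\cdot)\|_{Y^*}^2$. This weight is admissible
because $Y$ satisfies (iv), and $\varphi\le\nn_X$. Let $h$ be given by
Theorem~\ref{thm:sandwich}. Then $|B(x,y)|^2\le h(x)\|y\|^2$. Hence
$B(\cdot,y)$ defines a functional of norm at most $\|y\|$ on the
Hilbert space obtained from $(X,h)$ by factoring out null vectors and
completing. This functional depends linearly on $y$, and we take $k(y)$
to be the square of its norm.

If $Y=X^*$ and $B(x,f)=f(x)$, then $\varphi=\nn_X$. So $h=\nn_X$, and
$X$ is a Hilbert space.\qed

\section{Proof of the characterization theorem, Theorem~\ref{thm:main}}

\subsection{Proof of (i) implies (ii) and of (ii) implies (iii)}

If $P=\hat L$, then $DP(x)y=mL(x,\dots,x,y)$, which gives the first
implication. For the second, take $P=fg$.

\subsection{Proof of (iii) implies (iv)}\label{subsec:necessity}

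We show that a failure of (iv) produces a contact set which falls into
two pieces, and that (iii) does not allow this.

\begin{lemma}\label{lem:split}
Let $f,g\in X^*$, and suppose that \eqref{eq:main} fails for every
centered measure. Then $f$ and $g$ are linearly independent, and on
their span there is a Hermitian form $k\ge\nn$ with the following
property. The set $\{k=\nn\}$ contains vectors $af+bg$ with $|a|>|b|$
and vectors with $|a|<|b|$, but no nonzero vector with $|a|=|b|$.
\end{lemma}

\begin{proof}
On a one dimensional space $\nn$ is Hermitian, so $f$ and $g$ are
independent by \eqref{eq:par}. Put $\sigma=\|f\|^2+\|g\|^2$. The convex
hull of $\{(\zeta,\|f+\zeta g\|^2):\zeta\in\T\}$ is a compact subset of
$\C\times\R$, and by hypothesis it misses the ray
$\{0\}\times[\sigma,\infty)$. So there are $\beta\in\C$ and
$\gamma\in\R$ such that
\begin{equation*}
  \gamma\|f+\zeta g\|^2-\re(\beta\zeta)<\gamma\tau,\qquad
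  \zeta\in\T,\ \tau\ge\sigma.
\end{equation*}
Letting $\tau\to\infty$ gives $\gamma\ge0$. Also $\gamma\neq0$, since
$\re(\beta\zeta)$ is not positive on all of $\T$. We may therefore take
$\gamma=1$, and then
\begin{equation}\label{eq:equator}
  \|f+\zeta g\|^2<\sigma+\re(\beta\zeta),\qquad\zeta\in\T.
\end{equation}

For real $s,t$ let $k_{s,t}(af+bg)=s|a|^2+t|b|^2+\re(\beta\bar ab)$.
The pairs $(s,t)$ for which $k_{s,t}\ge\nn$ form a nonempty closed set,
on which $s\ge\|f\|^2$ and $t\ge\|g\|^2$. Choose such a pair with $s+t$
least, and put $k=k_{s,t}$. Since $s+t\ge\sigma$, \eqref{eq:equator}
shows that $k>\nn$ when $|a|=|b|\ne0$.

Suppose that $\{k=\nn\}$ contains no vector with $|a|<|b|$. By
compactness there is a $\delta>0$ such that
$q=(1-\delta)|a|^2-|b|^2$ is strictly positive at every nonzero point
of this set. By Lemma~\ref{lem:perturb}, $k+\epsilon q\ge\nn$ for small
$\epsilon>0$. This decreases $s+t$ by $\epsilon\delta$, which is
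impossible. The same argument applies with $a$ and $b$ interchanged.
\end{proof}

Now suppose that (iii) holds and (iv) fails. Take $f$, $g$ and $k$ as
in the lemma, let $Z$ be the span of $f$ and $g$, and put $Y=X_Z$. The
quotient map takes the open unit ball of $X$ onto that of $Y$, so $Y$
satisfies (iii). Let $h\le\nn$ be the definite form on $Y$ with
$h^*=k$. By Lemmas~\ref{lem:dual} and~\ref{lem:split}, the set
\begin{equation*}
  K=\{z\in Y:h(z)=\|z\|^2=1\}
\end{equation*}
is the union of two disjoint nonempty compact sets $K_1$ and $K_2$,
each invariant under multiplication by $\T$.

Choose $x\in K_1$ and $y\in K_2$ for which $\rho=|h(x,y)|$ is as large
as possible. Then $\rho<1$, and we may assume that $h(x,y)=\rho$. The
vectors $x+y$ and $x-y$ are $h$-orthogonal. Normalizing them gives
$h$-orthonormal coordinates on $Y$ in which
\begin{equation*}
  x=(\cos\theta,\sin\theta),\qquad y=(\cos\theta,-\sin\theta),\qquad
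  \rho=\cos2\theta,\qquad0<\theta\le\pi/4.
\end{equation*}
For $0<\epsilon<1$, apply (iii) to $x$, $y$ and the two functionals
$z_1\pm\sqrt{1-\epsilon}\,z_2$. We obtain a point $z\in B_Y$, depending
on $\epsilon$, such that
\begin{equation*}
  1-\epsilon\sin^2\theta\le|z_1^2-(1-\epsilon)z_2^2|
  \le h(z)-\epsilon|z_2|^2\le1-\epsilon|z_2|^2.
\end{equation*}
In particular $|z_2|\le\sin\theta$. Passing to a limit point as
$\epsilon\to0$, we get $z\in B_Y$ with $|z_2|\le\sin\theta$ and
\begin{equation*}
  1\le|z_1^2-z_2^2|\le h(z)\le\|z\|^2\le1.
\end{equation*}
Thus $z\in K$, and $z$ is a unimodular multiple of
$(\cos\omega,i\sin\omega)$ for some real $\omega$ with
$\cos2\omega\ge\cos2\theta=\rho$. Consequently
\begin{equation*}
  |h(z,x)|^2=|h(z,y)|^2=\frac{1+\cos2\omega\cos2\theta}{2}
  \ge\frac{1+\rho^2}{2}>\rho^2.
\end{equation*}
If $z\in K_1$, the pair $z,y$ contradicts the choice of $\rho$. If
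$z\in K_2$, the pair $x,z$ does.

\subsection{Proof of (iv) implies (v) and (vi)}

Item (v) follows from Lemma~\ref{lem:weights}(a) and
Theorem~\ref{thm:sandwich}. For (vi), Lemma~\ref{lem:weights}(b) and
Theorem~\ref{thm:sandwich} give a Hermitian form $h$ with
$\min(h_1,h_2)\le h\le\nn$. The set
\begin{equation*}
  \{(h(x)-h_1(x),\,h(x)-h_2(x)):x\in X\}
\end{equation*}
is a convex cone in $\R^2$, by the Toeplitz--Hausdorff theorem applied
on two dimensional subspaces. It misses the open negative quadrant.
Separating the two gives $\lambda\in[0,1]$ with
$\lambda h_1+(1-\lambda)h_2\le h$.

\subsection{Proof that each of (v) and (vi) implies (iii)}
\label{subsec:back}

Assume (v), and let $L$ be a symmetric bilinear form with
$\|\hat L\|\le1$. Take $h$ with $|\hat L|\le h\le\nn$. For
$x,y\in B_X$,
\begin{equation*}
  4|L(x,y)|=|\hat L(x+y)-\hat L(x-y)|\le h(x+y)+h(x-y)=2h(x)+2h(y)\le4.
\end{equation*}
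So $\|L\|=\|\hat L\|$ for all symmetric bilinear forms, and (iii) is a
special case.

Assume (vi). It suffices to prove (iii) when the supremum there is $1$.
Fix $x,y\in B_X$, and put $a=|f(x)|^2+|f(y)|^2$ and
$b=|g(x)|^2+|g(y)|^2$. The left side of (iii) is at most $\sqrt{ab}$,
so we may suppose that $ab\neq0$. With $t=\sqrt{b/a}$, the forms
$h_1=t|f|^2$ and $h_2=t^{-1}|g|^2$ satisfy
$\min(h_1,h_2)\le|fg|\le\nn$. Evaluate the conclusion of (vi) at $x$
and at $y$, and add. The result is
$\sqrt{ab}=\lambda ta+(1-\lambda)t^{-1}b\le2$.

\subsection{Proof of (iv) implies (i)}

First let $X$ be finite dimensional. Regard its elements as linear
polynomials on $X^*$, so that they can be multiplied. The symmetric
$m$-linear forms on $X$ are then the maps
$L(x_1,\dots,x_m)=\Lambda(x_1\cdots x_m)$, where $\Lambda$ is a linear
functional on the space of $m$-homogeneous polynomials on $X^*$. The
sets
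\begin{equation*}
  \mathcal K_m=\operatorname{conv}\{x_1\cdots x_m:x_j\in B_X\},\qquad
  \mathcal D_m=\operatorname{conv}\{z^m:z\in B_X\}
\end{equation*}
are compact, convex and invariant under $\T$. The maxima of $|\Lambda|$
on them are $\|L\|$ and $\|\hat L\|$. By the Hahn--Banach theorem,
these norms agree for all $L$ of degree $m$ if and only if
$\mathcal K_m=\mathcal D_m$.

Since (iv) implies (v), Subsection~\ref{subsec:back} shows that
$\mathcal K_2=\mathcal D_2$. For $m>2$, let $p$ be an extreme point of
$\mathcal K_m$. Then $p\ne0$ and $p=x_1\cdots x_m$ with $x_j\in B_X$.
Fix $j\ge2$, and let $r$ be the product of the factors other than $x_1$
and $x_j$. Write $x_1x_j$ as a convex combination $\sum\lambda_kz_k^2$,
with $\lambda_k>0$ and $z_k\in B_X$. Then $p=\sum\lambda_kz_k^2r$, and
each $z_k^2r$ lies in $\mathcal K_m$. As $p$ is extreme, $p=z_1^2r$,
and hence $x_1x_j=z_1^2$. By unique factorization, $x_j$ is a multiple
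of $x_1$. This holds for every $j$, so $p=z^m$ for some $z\in B_X$.
Therefore $\mathcal K_m=\mathcal D_m$.

For general $X$, take $(T_\alpha)$ as in Subsection~\ref{subsec:map}.
The form $L(T_\alpha x_1,\dots,T_\alpha x_m)$ is defined on
$X/\ker T_\alpha$, and its polynomial has norm at most $\|\hat L\|$
there. By the finite dimensional case,
$|L(T_\alpha x_1,\dots,T_\alpha x_m)|\le\|\hat L\|$ for
$x_1,\dots,x_m\in B_X$. Passing to the limit gives
$\|L\|\le\|\hat L\|$.\qed

\section{Examples}

\subsection{Sums of two Hilbert spaces}

Let $H_1$ and $H_2$ be Hilbert spaces and $2\le p\le\infty$. With $p'$
the conjugate exponent, the square of the norm dual to that of
$H_1\oplus_pH_2$ is $\Phi(\|f_1\|^2,\|f_2\|^2)$, where
\begin{equation*}
  \Phi(s,t)=(s^{p'/2}+t^{p'/2})^{2/p'}.
\end{equation*}
This function is concave because $p'\le2$. By
Lemma~\ref{lem:weights}(b), $H_1\oplus_pH_2$ has the Banach property.
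The case $p=\infty$, $H_2=\C$ is the example of \cite{Sar87}.

The Banach property passes to quotients. It fails for $\ell_p^2$ when
$p<2$ \cite{Sar86}, and for $\ell_p^3$ when $p>2$ \cite{DGR}. Thus a
complex $L_p$ space of dimension at least two has the property exactly
when $p=2$, or $p>2$ and the dimension is two.

\subsection{Spin factors and $C^*$-algebras}

By Lemma~\ref{lem:weights}(a), $X$ has the Banach property whenever the
square of its dual norm is the sum of a Hermitian form and the modulus
of a $2$-homogeneous polynomial. This covers the spin factors, for
which
\begin{equation*}
  \|f\|^2=\tfrac12\Big(\sum|f_j|^2+\Big|\sum f_j^2\Big|\Big).
\end{equation*}
For these the property can also be deduced from the real case of
Banach's theorem. In particular the matrix algebra $M_2$ has the
property, since the square of the trace norm of a $2\times2$ matrix $f$
is $\operatorname{tr}f^*f+2|\det f|$.

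The only nonzero $C^*$-algebras with the Banach property are $\C$,
$\C\oplus\C$ and $M_2$. Any other contains three pairwise orthogonal
positive elements of norm one, and these span an isometric copy of
$\ell_\infty^3$. By Subsection~\ref{subsec:sharp}, this is incompatible
with Theorem~\ref{thm:distance}.

\subsection{Subspaces do not inherit the property}

Consider the subspace of $M_2$ consisting of the matrices
\begin{equation*}
  \begin{pmatrix}a&b\\0&a\end{pmatrix},\qquad a,b\in\C.
\end{equation*}
Its unit ball is given by $|a|^2+|b|\le1$. Let $f$ and $g$ be the
coordinates $a$ and $b$, and take $x=(1,0)$ and $y=(0,1)$. The left
side of (iii) is $1$ and the right side is $4/(3\sqrt3)<1$. So this
subspace lacks the Banach property, although $M_2$ has it. This is why
the criterion in Theorem~\ref{thm:main} is stated in $X^*$.

\subsection{Truncated balls}\label{subsec:caps}

We first record an observation. Suppose that $\{J_j\}$ are pairwise
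disjoint open subsets of $\T$, none of which contains an antipodal
pair. Then $\T\setminus\bigcup J_j$ supports a centered measure.
Otherwise $0$ would lie outside the convex hull of this compact set,
and so $\bigcup J_j$ would contain a closed half circle. Being
connected, the half circle would lie in a single $J_j$, together with
its antipodal endpoints.

Now let $(H,|\cdot|)$ be a Hilbert space. Choose unit vectors
$v_1,\dots,v_N$ and numbers $0<r_j<1$ such that the sets
$\{x:|\langle x,v_j\rangle|>r_j|x|\}$ are pairwise disjoint. We claim
that $H$ has the Banach property in the norm
\begin{equation*}
  \|x\|=\max\big\{|x|,\ |\langle x,v_1\rangle|/r_1,\dots,
  |\langle x,v_N\rangle|/r_N\big\}.
\end{equation*}
The $v_j$ may be any pairwise independent unit vectors, provided the
$r_j$ are close to $1$.

Put $q_j(x)=|\langle x,v_j\rangle|^2/r_j^2-|x|^2$, so that
$\|x\|^2=|x|^2+\sum_j\max(q_j(x),0)$. Given $x$ and $y$, the sets
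$J_j=\{\zeta\in\T:q_j(x+\zeta y)>0\}$ are open and disjoint. If one of
them contains an antipodal pair, let $\mu$ give equal mass to these two
points. If not, let $\mu$ be a centered measure supported off their
union. On the support of $\mu$ we have
$\|x+\zeta y\|^2=h(x+\zeta y)$, where $h=|\cdot|^2+q_j$ in the first
case and $h=|\cdot|^2$ in the second. In both cases $h\le\nn$. Hence,
for any symmetric bilinear form $L$,
\begin{equation*}
  2|L(x,y)|=\Big|\int\bar\zeta\,\hat L(x+\zeta y)\,d\mu(\zeta)\Big|
  \le\|\hat L\|\,(h(x)+h(y))\le\|\hat L\|\,(\|x\|^2+\|y\|^2).
\end{equation*}
This gives (iii) and proves the claim.

\subsection{The Riemann sphere}\label{subsec:planes}

In two dimensions, a closed set $F$ with $\C F=F$ may be viewed as a
closed subset of the Riemann sphere. The sets $\{q<0\}$, for indefinite
Hermitian forms $q$, are the open round disks. The criterion of
Theorem~\ref{thm:main} then has the following geometric form.

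\begin{proposition}
A complex Banach space $X$ has the Banach property if and only if, for
every two dimensional subspace $Z\subset X^*$ and every Hermitian form
$k\ge\nn$ on $Z$, the subset $\{k=\nn\}$ of the Riemann sphere either
has at most one point or is the complement of a disjoint union of open
round disks.
\end{proposition}

\begin{proof}
Suppose that $X$ has the Banach property and that $F=\{k=\nn\}$ has at
least two points. By Lemma~\ref{lem:contact}, $F$ is round. Take a
point outside $F$ and choose coordinates in which it is $\infty$. Then
$F$ is a compact subset of the plane. Write the smallest closed disk
containing it as $\{q\ge0\}$. The set $F\cap\{q=0\}$ is round by
Lemma~\ref{lem:contact}, and by minimality of the disk it contains two
distinct points, represented by vectors $x$ and $y$. Since $q\ne0$, we
have $q(x,y)\ne0$. Lemma~\ref{lem:circle} shows that $F$ contains the
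whole circle $\{q=0\}$. Therefore the component of the complement of
$F$ which contains the chosen point is the round disk $\{q<0\}$.

If $X$ lacks the Banach property, Lemma~\ref{lem:split} gives a contact
set which misses a circle and has points on both sides of it. Suppose
its complement were a disjoint union of open round disks. The circle
would lie in one of them. The complement of that disk is connected, so
it would lie on one side of the circle. But it contains the contact
set, which is a contradiction.
\end{proof}

\end{document}
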